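\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\1}[1]{{\mathbf 1}{\{#1\}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the recurrence criterion\\
for open Jackson networks with balanced nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Popov recently proved that an open Jackson network with no overloaded
nodes and $k\geq 1$ nodes of load~$1$ is null recurrent for $k\leq 2$ and
transient for $k\geq 3$. We give a short elementary proof, which combines
the monotonicity of the network with one identity for the average of the
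generator under a product of geometric laws. For $k\geq 3$, the same
argument shows that the expected time during which the balanced nodes hold
at most~$n$ customers is $O(n^2)$, as Popov conjectured.
\\[.3cm]\textbf{Keywords:} Jackson network, recurrence, transience,
stochastic monotonicity, product form, occupation time
\\[.3cm]\textbf{AMS 2020 subject classifications:}
Primary 60K25. Secondary 60J27, 60E15.
\end{abstract}

\section{Introduction and results}
\label{s_intro}

An \emph{open Jackson network} consists of single-server queues indexed by
$V=\{1,\dots,d\}$. Node~$i$ receives customers from outside according to a
Poisson process of rate $a_i\geq 0$, and serves them at exponential rate
$\mu_i>0$. After service at~$i$, a customer joins node~$j$ with
probability~$p_{ij}$, or exits with the remaining probability~$p_{i*}$. We
write $P=(p_{ij})_{i,j\in V}$, and denote by $Q(t)\in\Z_+^d$ the vector of
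queue lengths at time~$t$. The Markov chain~$Q$ is always assumed to be
irreducible.

Irreducibility means that customers can reach every node from outside and
can exit from every node. Consequently $(I-P)^{-1}=\sum_{n\geq 0}P^n$ is
finite, and the \emph{traffic equations}
\begin{equation}
\label{eq_traffic}
\lambda=a+\lambda P
\end{equation}
have a unique solution, all of whose entries are positive (vectors are
rows, and are compared entry by entry). Put $\rho_j:=\lambda_j/\mu_j$. We
consider networks in which no node is overloaded and some node is
\emph{balanced}:
\begin{equation}
\label{eq_standing}
\lambda\leq\mu,\qquad B:=\{j:\rho_j=1\},\qquad k:=|B|\geq 1 .
\end{equation}
The nodes in $S:=V\setminus B$ are called \emph{stable}, and
$|x_B|:=\sum_{j\in B}x_j$ is the number of customers at the balanced nodes
in the state~$x$. (In~\cite{Pop26} the loads are defined through the
solution of $\nu=a+(\nu\wedge\mu)P$, and the hypothesis is $\nu\leq\mu$.
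Under that hypothesis $\nu$ solves~\eqref{eq_traffic}, so $\nu=\lambda$,
and the number~$k_0$ of~\cite{Pop26} is our~$k$.)

When all $\rho_j<1$, Jackson~\cite{Jac57} found that~$Q$ has a stationary
law, which is a product of geometric laws. Goodman and Massey~\cite{GM84}
determined the limiting distribution of the queues in the non-ergodic case;
their result rules out positive recurrence under~\eqref{eq_standing}.
Whether~$Q$ is then null recurrent or transient was decided by
Popov~\cite{Pop26}, who thereby also confirmed a conjecture on exclusion
processes from~\cite{MMPW23}. We prove his theorem in the following
stronger form.

\begin{theo}
\label{t_main}
Under~\eqref{eq_standing}, the chain~$Q$ is null recurrent when $k\leq 2$
and transient when $k\geq 3$. In the latter case $|Q_B(t)|\to\infty$ almost
surely, and, for some $C<\infty$,
\begin{equation}
\label{eq_occupation}
\IE_x\int_0^\infty\1{|Q_B(t)|\leq n}\,dt\leq C\,(n+1)^2,
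\qquad x\in\Z_+^d,\ n\geq 0 .
\end{equation}
\end{theo}

Theorem~1.3 of~\cite{Pop26} has $(n+1)^k$ on the right-hand side
of~\eqref{eq_occupation}, and the exponent~$2$ is conjectured there. This
exponent is optimal; see Remark~\ref{r_sharp}.

The proof in~\cite{Pop26} establishes a sector condition by means of a
cycle decomposition and a local Poincar\'e inequality. It then passes to
the symmetrised chain through the capacity estimates of Gaudilli\`ere and
Landim~\cite{GL14}, and treats that chain by the criteria of Nash-Williams
and Lyons. We work with~$Q$ directly, and need only first moments and
textbook facts about Markov chains.

The idea is to lower the external arrival rate at each balanced node
by~$\eps$. The new network has a product-form equilibrium~$m_\eps$, which
gives mass of order~$\eps^k$ to the empty state. (Some of the lowered rates
may be negative, but we only use the formula for~$m_\eps$.) When the
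\emph{original} generator is averaged under~$m_\eps$, everything cancels
except the arrivals that were removed. For a decreasing function, the
surviving terms all have the same sign, so they are easy to estimate from
both sides. One estimate gives recurrence for $k\leq 2$. The other bounds
the Green function by the sum of~$\eps^{k-2}$ over dyadic~$\eps$, which
converges for $k\geq 3$.

The ingredients are classical. Monotonicity of Jackson networks is well
known~\cite{Mas87,Lin97}. It appears in~\cite{Pop26} to make the occupation
bound uniform in the initial state, and comparison with ergodic networks
goes back to~\cite{GM84}. The first identity in Lemma~\ref{l_identity} is
Jackson's product-form computation with a remainder, in the spirit of the
exponential test functions of~\cite{BDM17}. The second is a form of Stein's
identity for the geometric law, cf.~\cite{Pek96}. In
Proposition~\ref{p_est} we change one coordinate at a time, as in the
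arguments of Lindeberg and of Efron and Stein.

Below, $C$ is a positive finite constant which depends only on $a$, $\mu$
and~$P$, and whose value may change from one occurrence to the next. The
unit vectors of~$\Z^d$ are $e_1,\dots,e_d$, and $e_*:=0$. For a measure~$m$
on~$\Z_+^d$ we write $m(g):=\sum_xm(x)g(x)$. We number the nodes so that
$B=\{1,\dots,k\}$.

Section~\ref{s_geom} contains the identity and the estimates it implies,
and Section~\ref{s_proof} deduces Theorem~\ref{t_main} from them.

\section{Decreasing functions and geometric measures}
\label{s_geom}

The generator of~$Q$ is
\begin{align*}
\LL g(x)&=\sum_{j\in V}a_j\big(g(x+e_j)-g(x)\big)\\
&\quad+\sum_{i\in V}\mu_i\1{x_i\geq 1}\sum_{j\in V\cup\{*\}}p_{ij}
 \big(g(x-e_i+e_j)-g(x)\big).
\end{align*}
It is a bounded operator on the space of bounded functions, and
$e^{t\LL}g(x)=\IE_xg(Q(t))$. Let~$\MM$ be the class of bounded functions
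$g:\Z_+^d\to[0,\infty)$ which are \emph{decreasing}, that is,
$g(x)\geq g(y)$ whenever $x\leq y$.

\begin{lem}
\label{l_mono}
If $g\in\MM$, then $e^{t\LL}g\in\MM$ for every $t\geq 0$.
\end{lem}

\begin{proof}
Construct~$Q$ from all initial states with the same Poisson clocks. A clock
of rate~$a_j$ applies the map $x\mapsto x+e_j$, and a clock of
rate~$\mu_ip_{ij}$ applies the map $x\mapsto x+\1{x_i\geq 1}(e_j-e_i)$.
Each of these maps preserves the inequality $x\leq y$: the only case in
which~$x$ and~$y$ move differently is $x_i=0<y_i$, and then
$x\leq y-e_i+e_j$. Hence ordered initial states give ordered trajectories.
\end{proof}

Let $\mathbf 1_B$ be the indicator vector of~$B$, and let
$w:=\mathbf 1_B(I-P)^{-1}$, so that
\begin{equation}
\label{eq_w}
w-wP=\mathbf 1_B,\qquad w\geq\mathbf 1_B .
\end{equation}
Put $r_j=r_j(\eps):=(\lambda_j-\eps w_j)/\mu_j$, and fix $\eps_0\in(0,1]$
such that $r_j(\eps_0)\geq\rho_j/2$ for all~$j$. For $0<\eps\leq\eps_0$ we
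then have $0<r_j\leq\rho_j<1$ for $j\in S$, while
\begin{equation}
\label{eq_r}
r_j\geq\tfrac12\quad\text{and}\quad 1-r_j=\eps w_j/\mu_j>0
\qquad\text{for }j\in B .
\end{equation}
For such~$\eps$, define the product measure
\[
m_\eps(x):=\prod_{j\in B}(1-r_j)r_j^{x_j}\prod_{j\in S}r_j^{x_j},
\qquad x\in\Z_+^d .
\]
Its factors indexed by~$B$ are geometric probability laws. We leave the
other factors unnormalised, so that they decrease pointwise as~$\eps$
grows. With $\beta:=\prod_{j\in B}w_j/\mu_j>0$,
\begin{equation}
\label{eq_mass}
m_\eps(0)=\beta\eps^k,\qquad
1\leq m_\eps(\Z_+^d)\leq\prod_{j\in S}(1-\rho_j)^{-1}.
\end{equation}
We measure the effects of adding a customer to queue~$j$ and of emptying
that queue by
\[
D_jg(x):=g(x)-g(x+e_j),\qquad \Delta_jg(x):=g(x-x_je_j)-g(x).
\]

\begin{lem}
\label{l_identity}
For every bounded~$g$ and $0<\eps\leq\eps_0$,
\begin{equation}
\label{eq_identity}
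m_\eps(-\LL g)=\eps\sum_{j\in B}m_\eps(D_jg)
=\eps^2\sum_{j\in B}\frac{w_j}{\mu_jr_j}\,m_\eps(\Delta_jg).
\end{equation}
\end{lem}

\begin{proof}
In the terms of $m_\eps(-\LL g)$ which come from services at~$i$,
substitute $x=z+e_i$. We have $m_\eps(z+e_i)=r_im_\eps(z)$ and
$g(z+e_i)-g(z+e_j)=D_jg(z)-D_ig(z)$, where $D_*g=0$. Therefore
\[
m_\eps(-\LL g)=\sum_{j\in V}
 \Big(a_j+\sum_{i\in V}\mu_ir_ip_{ij}-\mu_jr_j\Big)\,m_\eps(D_jg).
\]
Since $\mu_ir_i=\lambda_i-\eps w_i$, the bracket equals $\eps\1{j\in B}$,
by~\eqref{eq_traffic} and~\eqref{eq_w}. This is the first equality.

For $j\in B$, splitting $m_\eps(g)$ according to whether $x_j=0$ or
$x_j\geq 1$ gives
\[
m_\eps(g)=(1-r_j)\,m_\eps(g+\Delta_jg)+r_j\,m_\eps(g-D_jg).
\]
Thus $r_jm_\eps(D_jg)=(1-r_j)m_\eps(\Delta_jg)$, and the second equality
follows from~\eqref{eq_r}.
\end{proof}

\begin{prop}
\label{p_est}
Let $g\in\MM$ and $0<\eps\leq\eps_0$. Then
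\begin{itemize}
\item[(a)] $0\leq m_\eps(-\LL g)\leq k\eps\,m_\eps(g)$;
\item[(b)] $m_\eps(-\LL g)\leq C\eps^2g(0)$;
\item[(c)] $m_{2\eps}(g)-m_\eps(g)\leq C\eps^{-2}m_\eps(-\LL g)$,
provided that $2\eps\leq\eps_0$.
\end{itemize}
\end{prop}

\begin{proof}
We have $0\leq D_jg\leq g$ and $0\leq\Delta_jg\leq g(0)$. So~(a) and~(b)
follow from~\eqref{eq_identity}, using~\eqref{eq_r} and~\eqref{eq_mass}
for~(b).

To prove~(c), let~$\eta_j$, $0\leq j\leq k$, be the measure obtained
from~$m_\eps$ by replacing its first~$j$ factors with those of~$m_{2\eps}$.
Doubling~$\eps$ does not increase any~$r_i$, and it doubles $1-r_i$ for
$i\in B$. Hence $\eta_j\leq 2^km_\eps$ and $m_{2\eps}\leq\eta_k$ pointwise.
The measures~$\eta_{j-1}$ and~$\eta_j$ differ only in the $j$-th factor,
which is a probability law for both, and the function $g+\Delta_jg$ does
not depend on~$x_j$. Therefore, for $1\leq j\leq k$,
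\[
\eta_j(g)\leq\eta_j(g+\Delta_jg)=\eta_{j-1}(g+\Delta_jg)
\leq\eta_{j-1}(g)+2^km_\eps(\Delta_jg).
\]
Summing over~$j$, we get
$m_{2\eps}(g)-m_\eps(g)\leq 2^k\sum_{j\in B}m_\eps(\Delta_jg)$. Now
apply~\eqref{eq_identity}, where $w_j/(\mu_jr_j)\geq 1/\mu_j$.
\end{proof}

\section{Occupation times, and the proof of Theorem~\ref{t_main}}
\label{s_proof}

We use two standard facts about an irreducible chain with bounded
rates~\cite[Ch.~3]{Nor97}. First, it is recurrent if and only if
$\int_0^\infty\IP_0[Q(t)=0]\,dt=\infty$. Second, $\IP_x[Q(t)=0]$ converges,
as $t\to\infty$, to a limit which does not depend on~$x$, and this limit is
positive if and only if the chain is positive recurrent.

Note also that, for $f\in\MM$, Lemma~\ref{l_mono} and
Proposition~\ref{p_est}(a) give
\begin{equation}
\label{eq_decay}
\frac{d}{dt}\,m_\eps(e^{t\LL}f)=m_\eps(\LL e^{t\LL}f)\leq 0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t_main}]
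Let $k\leq 2$. Put $u_t(x):=\IP_x[Q(t)=0]$ and $\varphi(t):=m_\eps(u_t)$.
The indicator of~$\{0\}$ belongs to~$\MM$, and hence so does~$u_t$. Let~$p$
be the limit of~$u_t(x)$ as $t\to\infty$. By dominated convergence,
\eqref{eq_mass} and~\eqref{eq_decay},
\[
p\leq p\,m_\eps(\Z_+^d)=\lim_{t\to\infty}\varphi(t)\leq\varphi(0)
=\beta\eps^k .
\]
As~$\eps$ is arbitrarily small, $p=0$. So~$Q$ is not positive recurrent,
and $\varphi(t)\to 0$.

Parts~(a) and~(b) of Proposition~\ref{p_est}, applied to~$u_t$, say that
$-\varphi'(t)\leq k\eps\varphi(t)$ and $-\varphi'(t)\leq C\eps^2u_t(0)$.
Integrating the first inequality over $[0,s]$ and the second over
$[s,\infty)$, we obtain
\[
\beta\eps^ke^{-k\eps s}\leq\varphi(s)\leq C\eps^2\int_s^\infty u_t(0)\,dt .
\]
Divide by~$\eps^2$ and let $\eps\to 0$. Since $k\leq 2$, this shows that
$\int_s^\infty u_t(0)\,dt\geq\beta/C$ for every $s\geq 0$. The tails of a
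convergent integral tend to zero, so $\int_0^\infty u_t(0)\,dt=\infty$.
Thus~$Q$ is null recurrent.

\medskip

Now let $k\geq 3$. Fix $n\geq 0$ and $s>0$, and put
\[
f(x):=\1{|x_B|\leq n},\qquad g_s:=\int_0^se^{t\LL}f\,dt .
\]
Both functions belong to~$\MM$, and $-\LL g_s=f-e^{s\LL}f\leq f$. Each
geometric factor of~$m_\eps$ gives mass at most $\min\{1,C(n+1)\eps\}$ to
$[0,n]$, by~\eqref{eq_r}. Together with~\eqref{eq_mass}, this yields
\[
m_\eps(f)\leq C\,\big(\min\{1,(n+1)\eps\}\big)^k .
\]
In particular, by~\eqref{eq_decay}, $m_\eps(g_s)\leq s\,m_\eps(f)\to 0$ as
$\eps\to 0$. We may therefore telescope along $\eps_i:=2^{-i}\eps_0$.
Writing $y_i:=(n+1)\eps_i$ and using Proposition~\ref{p_est}(c), we get
\begin{align*}
m_{\eps_0}(g_s)&=\sum_{i\geq 1}\big(m_{2\eps_i}(g_s)-m_{\eps_i}(g_s)\big)
 \leq C\sum_{i\geq 1}\eps_i^{-2}m_{\eps_i}(f)\\
&\leq C\,(n+1)^2\Big(\sum_{i:\,y_i\geq 1}y_i^{-2}
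 +\sum_{i:\,y_i<1}y_i^{k-2}\Big).
\end{align*}
The last two sums are geometric and, because $k\geq 3$, each is at
most~$2$. Hence, for every~$x$,
\[
g_s(x)\leq g_s(0)\leq\frac{m_{\eps_0}(g_s)}{\beta\eps_0^k}\leq C\,(n+1)^2 .
\]
Letting $s\to\infty$ proves~\eqref{eq_occupation}, and the case $n=0$ shows
that~$Q$ is transient.

Finally, every holding time of~$Q$ is finite, with mean at least
$1/\sum_j(a_j+\mu_j)$. So, by~\eqref{eq_occupation}, the jump chain of~$Q$
makes a finite expected number of visits to $\{x:|x_B|\leq n\}$. Almost
surely, then, $Q$ eventually leaves each of these sets for good; that is,
$|Q_B(t)|\to\infty$.
\end{proof}

\begin{rem}
\label{r_sharp}
For $x=0$, the bound~\eqref{eq_occupation} has the right order for every
network with $k\geq 3$. Indeed, $e^{s\LL}f\to 0$ pointwise as
$s\to\infty$, because $|Q_B(t)|\to\infty$. Applying
Proposition~\ref{p_est}(b) to~$g_s$ and letting $s\to\infty$ therefore
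gives
\[
m_\eps(f)\leq C\eps^2\,\IE_0\int_0^\infty\1{|Q_B(t)|\leq n}\,dt .
\]
Take $\eps=\eps_0/(n+1)$. Since $f(x)=1$ whenever $x_j\leq n/k$ for all
$j\in B$,
\[
m_\eps(f)\geq\prod_{j\in B}\big(1-r_j^{(n+1)/k}\big)
\geq\prod_{j\in B}\big(1-e^{-\eps_0w_j/(k\mu_j)}\big)>0 .
\]
The expected occupation time is thus at least $(n+1)^2/C$.
\end{rem}

\end{document}
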